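# The generalized Fermat equation $x^2+y^3=z^{25}$: a complete solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove unconditionally that the only nontrivial primitive solutions of $x^2+y^3=z^{25}$ are $(\pm3,-2,1)$. This was the last composite exponent needed to reduce the generalized Fermat equation of signature $(2,3,n)$ to prime $n$.

## 1. Introduction

The primitive solutions of $x^2+y^3=\pm z^n$ are known for $n=6$ (classical), $n=7$ [PSS], $n=8,9$ [Bru], $n=10$ [Bro, Si] and $n=15$ [SS]. They are known for $n=11$ under GRH [FNS]. Every $n\ge6$ is divisible by $6,8,9,10,15,25$ or a prime $p\ge7$.

The best previous result for $n=25$ is due to Freitas and Stoll [FS]. They reduce the problem to five equations over sextic fields, which they leave open because standard methods would require class groups of fields of degree 60. One step of their reduction uses [St, Theorem 9.1], which assumes GRH. We settle the five remaining cases and remove GRH.

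**Theorem 1.** *The only solutions of $x^2+y^3=z^{25}$ in coprime integers are*
$$(\pm1,-1,0),\quad(\pm1,0,1),\quad\pm(0,1,1),\quad(\pm3,-2,1).$$

**Corollary.** *The primitive solutions of $x^2+y^3=\pm z^n$ are known for every $n\ge6$ with no prime factor greater than $7$. The problem for all $n\ge 6$ reduces to prime exponents $n\ge11$.*

Two of the five cases fall to a descent. For the other three we use $(1-\zeta_5)$-descent on a genus 4 curve over a field of degree 10. The curve is chosen so that all relevant class groups are controlled by one quintic field and by the adjoint Selmer group of an elliptic curve. We show that an unknown point is 5-adically close to a known one, divide their difference by $1-\zeta_5$ as often as possible, and contradict Hilbert reciprocity.

The division step is the Selmer group Chabauty idea of Poonen and Stoll [PS, St]. Combining $(1-\zeta_p)$-descent with Chabauty's method at $p$ goes back to McCallum [Mc].

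We rely on the reduction in [FS], which uses Magma, and on published data about elliptic curves and newforms of small level. The remaining calculations are done by hand below.

**Notation.** Let $\zeta=\zeta_5$, $\phi=1+\zeta+\zeta^{-1}$, $\phi'=-1/\phi$ and $\sqrt5=\phi-\phi'$. Let $\omega$ be the mod 5 cyclotomic character, and write $M(i)=M\otimes\omega^i$. Let $S=\{2,3,5\}$, and let $G_S$ be the Galois group of the maximal extension of $\mathbb Q$ unramified outside $S\cup\{\infty\}$.

## 2. The icosahedron

We use Klein's coordinate $r$ on $X(5)$:
$$j=\frac{(s^2+250s+3125)^3}{s^5},\qquad s=r^5-11-r^{-5}.\tag{1}$$
With $h=r-1-1/r$ we have
$$s=h^5+5h^4+15h^3+25h^2+25h.\tag{2}$$

The cusps $0,\infty,\zeta^a\phi,\zeta^a\phi'$ are the vertices of an icosahedron. They form six antipodal pairs, called *axes*. Each axis has its own function $s$ satisfying the first equation of (1), with poles of order 5 on the axis and simple zeros at the other cusps.

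The deck group $\mathcal A\cong A_5$ contains
$$r\mapsto\zeta r,\qquad \iota(r)=-1/r,\qquad \eta(r)=(\phi r+1)/(r-\phi).$$
Put $\mathcal G=\mathcal A\rtimes\{\sigma_a:\zeta\mapsto\zeta^a\}$.

The edges of the icosahedron fall into five octahedral frames. Give the label $a\in\mathbb F_5$ to the frame containing the edges $(\infty,\zeta^a\phi)$ and $(\zeta^{a+2}\phi,\zeta^{a-2}\phi)$. On labels, $\sigma_a$ is multiplication by $a$, $\iota$ is negation, and $\eta=(1\ 2)(-1\ {-2})$. The resulting map $\mathcal G\to S_5$ has sign character $\omega^2$. Its kernel is generated by $\iota\sigma_{-1}$, which acts antipodally on the cusps.

Let $X$ be a twist of $X(5)\to X(1)$ over $\mathbb Q$, and let $P_0\in X(\mathbb Q)$ have $j_0=j(P_0)\ne0,1728,\infty$. A choice of Klein coordinate on $X_{\overline{\mathbb Q}}$ gives a homomorphism $G_{\mathbb Q}\to\mathcal G$. It cuts out $\Omega=\mathbb Q(\zeta,r_0)$, where $r_0=r(P_0)$. For each $\sigma\in G_{\mathbb Q}$ there is $\gamma_\sigma\in\mathcal A$ such that
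$$\sigma(r(P))=\gamma_\sigma(r(P))\quad\text{for all }P\in X(\mathbb Q).\tag{3}$$

The frames correspond to the roots $t_a$ of
$$t^5+5t^4+40t^3=j_0.\tag{4}$$
Put $t=t_0$ and $F=\mathbb Q(t)$. The map $G_{\mathbb Q}\to S_5\cong\mathrm{PGL}_2(\mathbb F_5)$ is the projective mod 5 representation of any elliptic curve with invariant $j_0$.

## 3. The reduction, without GRH

The unconditional part of [FS, §§2–9] gives the following.

**Proposition 2 (Freitas–Stoll).** *A primitive solution with $xyz\neq0$ leads to one of two situations.*

**(I)** *There are coprime nonzero integers $u,v$ and an element $\alpha\in\mathbb Z[\phi]$, coprime to its conjugate $\alpha'$, such that*
$$\alpha^5=v^6-\tfrac12(55+27\sqrt5)u^3v^3-5u^6.$$

**(II)** *There are a twist $X$ and points $P,P_0\in X(\mathbb Q)$ with $j(P)=1728y^3/z^{25}$ and with $j_0=j(E_0)$ in the table below. Moreover:*

**(A)** *For each axis, $s(P)/s(P_0)$ is a fifth power in the sextic field of definition of the axis.*

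| $E_0$ | 54a2 | 96a1 | 864a1 | 864b1 | 864c1 |
|---|---|---|---|---|---|
| $j_0$ | $-1167051/512$ | $21952/9$ | $-216$ | $-13824$ | $1536$ |
| Edwards forms | 22 | 6, 23 | 24 | 5, 13 | 14, 16 |

Case (I) is the case of the curve $D_0$ in [FS, §8], where GRH is invoked.

In case (II), $X$ is the $(u:v)$-line with $j=-1728g_i^3/h_i^5$, in the notation of [FS]. The point $P_0$ is the known solution of $H_i(u,v)=w^5$ listed in [FS, §9]. Statement (A) holds because $s$ is a constant times $H_i$ divided by the fifth power of the complementary quadratic factor of $h_i$.

Primitivity also gives:

**(B)** *If $v_p(j(P))<0$, then $v_p(j(P))\equiv v_p(1728)\pmod{25}$.*

**Proposition 3.** *Case (I) does not occur.*

*Proof.* Write $\alpha-\alpha'=B\sqrt5$ with $B\in\mathbb Z$. For $i\in\mathbb F_5^\times$ put
$$\gamma_i=\frac{\zeta^{-i}\alpha-\zeta^i\alpha'}{\zeta^{-i}-\zeta^i}=\alpha'+\frac{B\sqrt5}{1-\zeta^{2i}}.$$
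These are conjugate, pairwise coprime integers of $L=\mathbb Q(\zeta)$. They are prime to $5B$, and $5B\prod\gamma_i=-(3uv)^3$. Hence $B=25n^3$ with $n\ne0$, and $\gamma_1$ is $\phi^e$ times a cube for some $e$.

Since 3 is inert in $L$, it divides no $\gamma_i$, so $3\mid n$. Thus $\gamma_1$ is congruent to a rational integer modulo 27. It follows that $(\phi/\phi')^e$ is a 3-adic cube. As $\phi^8=1+3(7\phi+4)$, this forces $3\mid e$. So $\gamma_1=\mu^3$ with $\mu\in L$.

Using $(\zeta-\zeta^{-1})^2=-\sqrt5\,\phi$ we get
$$\mu^3-\bar\mu^3=\gamma_1-\gamma_{-1}=\bigl(n(\zeta-\zeta^{-1})^3/\phi^2\bigr)^3.$$
This gives a nonzero point of $E:X^3+Y^3=Z^3$, with origin $(1:-1:0)$, that is negated by complex conjugation. We show that no such point exists, by descent along the 3-isogenies between $E$ and $E':y^2+y=x^3$.

The descent map $y:E'(L)\to L^\times/L^{\times3}$ takes values in $\langle\phi,3\rangle$. So it vanishes on the minus part for complex conjugation.

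On $E(L)$, reduction modulo 9 shows that $3\mid XYZ$ for coprime coordinates. After translation by a point of $E(\mathbb Q)$ we have $3\mid Z$, and then $9\mid X+Y$. The descent function $(X+\zeta_3Y)/(X+\zeta_3^2Y)$, normalized to be 1 at the origin, is then $\equiv1\bmod(1-\zeta_3)^3$. All its valuations are divisible by 3. Its cube root therefore generates an unramified extension of $\mathbb Q(\zeta_{15})$, which has class number one. So this descent map also vanishes on the minus part.

Hence $(E(L)\otimes\mathbb Z_3)^-=0$, and our point has finite order prime to 3. But $E$ has reduction type $\mathrm{IV}^*$ at 3, so $E(\mathbb Q_3(\zeta))$ is a pro-3 group. This is a contradiction. ∎

The rest of the paper proves the following.

**Theorem 4.** *In case (II), $j_0$ is an integer and $P=P_0$.*

Theorem 1 follows. Indeed $y^3/z^{25}\in\{-1/8,-8,8/9\}$, and coprimality together with $x^2\ge0$ forces $(y,z)=(-2,1)$.

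## 4. The prime 5

Fix a place $v$ of $\Omega$ above 5, with completion $N$. Equation (1) has a unique unit root $s_0\in\mathbb Z_5$, and $s_0\equiv j_0\pmod{125}$. Choose $r$ so that $s(r_0)=s_0$, and put $q=r_0^5$ and $h_0=h(r_0)$.

Bars now denote residues. Put $\bar Y=\bar r_0+1/\bar r_0$, so that $\bar h_0=\bar j_0$ and $\bar Y^2=\bar j_0(\bar j_0+2)$. Let $d$ be $(j_0-j_0^5-5j_0^4-15j_0^3)/5$ modulo 5.

| $E_0$ | 54a2 | 96a1 | 864a1 | 864b1 | 864c1 |
|---|---|---|---|---|---|
| $j_0\bmod25$ | 2 | 3 | 9 | 1 | 11 |
| $\bar Y^2$ | 3 | 0 | 4 | 3 | 3 |
| $d$ | 4 | 0 | 4 | 1 | 3 |

For 864a1 we have $q\in\mathbb Z_5$. Applying $\iota$ if necessary, we may take $q\equiv11\pmod{125}$, so that $\bar r_0=1$.

In the other cases $q$ generates the unramified quadratic extension of $\mathbb Q_5$ and has norm $-1$. For 96a1 this follows from $j_0-1728=(80/3)^2$ and
$$(q+1/q)^2=(j_0-1728)s_0^5/(s_0^2-500s_0-15625)^2,$$
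which also gives $v_5(q+1/q)=1$.

Let $W$ be the ring of integers of $\mathbb Q_5(q)$. Write $r_0=[\bar r_0]w$, where $[\bar r_0]$ is the Teichmüller lift, and write $w^5=1+5\kappa$. By (2), $\bar\kappa\bar Y^5=d$. So $\kappa\in W^\times$; for 96a1 use $v_5(q+1/q)=1$ instead. In particular,
$$\bar\kappa=2\ \text{ for 864a1},\qquad \bar\kappa=-2d\bar Y\ \text{ for 864b1 and 864c1}.$$

Thus $k=\mathbb Q_5(r_0)$ is totally ramified of degree 5 over $\mathbb Q_5(q)$, with different $(5)$, and $N=k(\zeta)$. The inertia group $I_5$ acts on the labels as the full affine group $a\mapsto\omega a+b$. The prime 5 is totally ramified in $F$, and $k/F_v$ is unramified.

Let $z$ be any uniformizer of $k$ with $w\equiv\exp z\pmod5$, the exponential being truncated after degree 4. Expanding $w^5=1+5\kappa$ gives
$$z^5\equiv5(\kappa-z)\pmod{25}.\tag{5}$$
In $\mathcal O_k/5=(W/5)[z]/(z^5)$, fifth powers of units are constants.

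**Lemma 5.** *Put $\rho=r(P)/r_0$. Then $\rho\in1+5W$. Moreover $\rho\in1+25W$ unless $E_0$ is 54a2.*

*Proof.* For $\sigma\in G_{\mathbb Q_5}$, the map $\gamma_\sigma$ is $r\mapsto\zeta^ar$ if $\sigma$ fixes $q$, and $r\mapsto-\zeta^a/r$ otherwise. By (3), $\rho\in\mathbb Q_5(q)$, and $\rho$ has norm 1 if $q\notin\mathbb Q_5$.

The ratio of the functions $s$ for the axes $\{0,\infty\}$ and $\{\phi,\phi'\}$ is a constant times $h^6$. By (A), $h(\rho r_0)/h_0$ is therefore a fifth power in $k$.

The elements $e^z,1,e^{-z}$ are linearly independent modulo 5. If $\rho$ were not a unit, then $5\mid v_5(\rho)$ by (B), and $h_0$ would be proportional to $e^{\pm z}$ modulo 5. This is false, so $\rho$ is a unit.

If $h(\rho r_0)$ were not a unit, then $\bar\rho\bar r_0=3$, and $h(\rho r_0)$ would have valuation 2 in $k$. This is also impossible. Hence $\bar\rho\bar r_0e^z-1-(\bar\rho\bar r_0)^{-1}e^{-z}$ is proportional to $\bar r_0e^z-1-\bar r_0^{-1}e^{-z}$. It follows that $\rho=1+5a$ with $a\in W$.

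Modulo $z^7$ we have
$$h(\rho r_0)/h_0\equiv1+5a(\bar Y-z)/\bar h_0,\qquad (1+bz+\cdots)^5\equiv1+5\bigl(b^5\kappa+(b-b^5)z\bigr).$$
So $a\bar Y/\bar h_0=b^5\bar\kappa$ and $-a/\bar h_0=b-b^5$ in the residue field.

If $q\in\mathbb Q_5$, then $b^5=b$, so $\bar a=0$. Otherwise $\bar a,\bar Y,\bar\kappa$ have trace zero, and hence so has $b$. The two equations then give $\bar a(\bar\kappa-2\bar Y)=0$. The second factor is nonzero for 96a1, 864b1 and 864c1. ∎

**Coordinates for conductor 864.** For 864a1, choose $z$ so that $w=1+z+3z^2+z^3+4z^4$ exactly. Then $h_0\equiv-1+2z+2z^3\pmod{z^6}$.

For 864b1 and 864c1, lift $\bar Y$ to $\sqrt3\in W$. Take $z=\sqrt3\,Z$, where the uniformizer $Z$ is defined by
$$h_0=1+3Z+3Z^2+4Z^3+2Z^4.\tag{6}$$
This is allowed, because the right side is $2\cosh z+\bar Y\sinh z-1$ modulo 5. Now (5) reads $Z^5\equiv5(2d+Z)\pmod{25}$.

In all three cases, comparing (2) with (4) and using Hensel's lemma gives $(t-h_0)/5\equiv-(h_0^3-h_0^2-h_0)/\bar Y^4\pmod z$. Since $\bar h_0=\pm1$, this says
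$$t\equiv h_0-5\bar h_0\pmod{z^6}.\tag{7}$$

## 5. Vanishing of Selmer groups

Let $V=\mathbb F_5^5$ be the permutation module on the frames, $V_0$ its sum-zero submodule, and $H=V_0/\mathbb F_5$. Then $\mathrm{Ad}^0E_0[5]\cong H(2)$.

Under $I_5$, the module $V$ is uniserial with successive factors $1,\omega^{-1},\omega^{-2},\omega^{-3},1$, starting from the socle. Hence, for $i$ modulo 4,
$$H(i)^{I_5}\ne0\iff i=1,\qquad V_0(i)^{I_5}\neq0\iff i=0.\tag{8}$$

At a prime of additive reduction, inertia acts on $E_0[5]$ through $Q_8$ if $p=2$, and through the dicyclic group of order 12 if $p=3$ [FNS, §3]. Its orbits on the frames have sizes $(1,4)$ and $(2,3)$ respectively. So $H^{I_p}=0$, and $H^1(\mathbb Q_p,H(i))=0$ for all $i$.

At a prime of multiplicative reduction, inertia acts through a 5-cycle. The inertia invariants of $H(2)$ form the line $\omega$. Since 2 and 3 have order 4 modulo 5, again $H^1(\mathbb Q_p,H(2))=0$.

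It follows that every prime of $F$ above $S$ has degree one. The image in $S_5$ strictly contains the affine group, so $\mathrm{Gal}(\Omega/\mathbb Q)=\mathcal G$. The 5-adic representation of $E_0$ is therefore surjective.

For conductor 864, equation (4) gives the following absolute norms.

| $E_0$ | $t$ | $t-3$ | further elements |
|---|---|---|---|
| 864a1 | $2^33^3$ | $2^33^5$ | $t+1$: $2^23^25$; $\ t+6$: $2^33^55$ |
| 864b1 | $2^93^3$ | $2^63^5$ | $t+4$: $2^83^25$; $\ t+6$: $2^43^5$ |
| 864c1 | $2^93$ | $2^63$ | $t^2+4t+16$: $2^{16}$ |

**Lemma 6.** *The class number of $F$ is prime to 5.*

*Proof.* **The discriminant.** The discriminant of (4) is 5 times a square. At additive primes, $E_0[5]$ has slope $3/2$ for $p=2$ and slope $1/2$ for $p=3$. So the conductor exponent of $H$, which equals $v_p(d_F)$ and is even, is at most 6 and 4 respectively. At multiplicative primes $v_p(d_F)=4$. Hence $d_F\le2^63^45^5$, and $\frac15\log d_F<3.33$.

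**The primes above 2 and 3 are trivial in $\mathrm{Cl}(F)/5$.** Two primes above the same $p$ have the same class there, since their ramification indices sum to 5. So it suffices to find two $\{2,3\}$-units whose norms are independent modulo fifth powers.

- For conductor 864, take $t$ and $t-3$.
- For 54a2, use the 3-isogenous curve 54a1, with $j=9261/8$. Putting $t=3-\frac32\theta^2$ in (4) for this curve gives $F=\mathbb Q(\theta)$, where $3\theta^5-20\theta^3+60\theta=26$. The elements $(3\theta-2)/(\theta-3)$ and $(\theta^2-2)/(\theta-3)$ have absolute norms $6$ and $4/3$.
- For 96a1, put $t=\theta^2+3$, where $3\theta^5+30\theta^3+135\theta=80$. The elements $t/(3\theta-1)$ and $\theta(3\theta-1)/(\theta-5)$ have absolute norms $8/9$ and $16$.

In the last two cases the primes above 7 cancel. The quintic has a triple root modulo the unramified prime 7. Each displayed factor other than $\theta$ vanishes at this root and has norm exactly divisible by $7^3$. The prime above 5 cancels because it is unique.

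**The explicit formula.** Suppose $F$ has an unramified cyclic quintic extension $M$. It has degree $n=25$ and $r_1=5$ real places, and the primes of $F$ above 2 and 3 split completely in it. The unconditional explicit formula [Od, §2], with $f(x)=e^{-x^2/25}$, gives
$$\frac{\log|d_M|}n\ge\gamma+\log4\pi+\frac{r_1}n-\int_0^\infty(1-f)\Bigl(\frac1{\sinh x}+\frac{r_1/n}{2\cosh^2(x/2)}\Bigr)dx-\frac4n\int_0^\infty f\,dx+\frac4n\sum_{\mathfrak p,m}\frac{\log N\mathfrak p}{1+N\mathfrak p^m}f(m\log N\mathfrak p).$$
Here $\gamma$ is Euler's constant. Since $1-f\le x^2/25$, the terms before the sum exceed $3.308-0.195-0.710>2.40$.

Each prime of $F$ of norm 2 contributes more than $0.36$, using $m\le5$. Each prime of norm 3 contributes more than $0.30$, using $m\le3$. There are at least three such primes, and at least one has norm 2. The right side therefore exceeds $3.36$, whereas the left side is less than $3.33$. ∎

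**Proposition 7.**

(a) *For $i=0,2$, the map $H^1(G_S,H(i))\to H^1(\mathbb Q_5,H(i))$ is injective.*

(b) *If $E_0$ has conductor 864, then for every $i$ the only everywhere unramified class in $H^1(\mathbb Q,\wedge^2V(i))$ is zero.*

*Proof.* **The module $H$.** Since $H^2(G_S,\mathbb F_5)=0$, a class trivial at 5 lifts to $V_0$. After adding a multiple of the quintic character of conductor 25, the lift is unramified at 5.

Its image in $H^1(G_S,V)$ is a character $G_F\to\mathbb F_5$. This character is also unramified at the primes of norm 2 and 3, so it is zero by Lemma 6. The lift is therefore a multiple of the class of $0\to V_0\to V\to\mathbb F_5\to0$. That class is ramified at 5, so the lift is zero.

**The modules $H(2)$ and $H(3)$.** Flach [Fl] proves the following. If $p\geq5$ is a good prime for an elliptic curve over $\mathbb Q$ with surjective $p$-adic representation, then the modular degree annihilates the Bloch–Kato Selmer group of $\mathrm{Ad}^0T_p\otimes\mathbb Q_p/\mathbb Z_p$.

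The curves 54a1, 96a1, 864a1 and 864b1 have modular degrees $6,4,48,96$ [Cr].

If 5 divided the modular degree of 864c1, its newform would be congruent to another newform modulo a prime above 5, by a theorem of Ribet (see [ARS]). That form would have level 864, the conductor of $E_0[5]$. By [FNS, proof of Lemma 2.3] there are three possibilities.

- It is irrational. Then its inertia group at 3 has order 6 rather than 12.
- It is a quadratic twist of 864a1 or 864b1. Then $a_7=\pm3$, whereas 864c1 has $a_7=1$.
- It is a nontrivial quadratic twist of 864c1. This contradicts surjectivity.

So the Selmer group of $H(2)$ vanishes in all five cases, which completes (a).

The local condition at 5 has dimension 1, and $\dim H^0(\mathbb R,H(2))=1$. By the Greenberg–Wiles formula the dual Selmer group also vanishes. By (8), a class of $H(0)$, $H(2)$ or $H(3)$ that is unramified at 5 is trivial at 5. Hence these three modules have no nonzero everywhere unramified classes.

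**The modules $V_0(1)$ and $H(1)$.** Now let the conductor be 864. By Lemma 6, $H^1(G_S,V_0(1))$ is the group of $S$-units of $F$ whose norm is a fifth power, modulo fifth powers. Its dimension is $7-3=4$. It contains $2,3,5$ and the element $u$ below. Here $\log u$ is the logarithm modulo 5 of $u$ divided by its constant term, computed from (6) and (7).

| $E_0$ | $u$ | $\log u$ |
|---|---|---|
| 864a1 | $t(t+1)(t-3)/(t+6)$ | $z^2+O(z^3)$ |
| 864b1 | $(t-3)(t+6)$ | $4Z^2+O(Z^3)$ |
| 864c1 | $(t^2+4t+16)(t-3)^2/t^2$ | $4Z+4Z^2+4Z^4$ |

By (5), a unit in $(\mathbb Q_5^{\rm nr})^\times(k^{\rm nr})^{\times5}$ has logarithm proportional to $\log(1-z/\kappa)$. None of these three does. (For 864c1, $\log(1-z/\kappa)=Z+2Z^2+\cdots$.)

So $2,3,5,u$ is a basis, and a class involving $u$ is ramified at 5 even after mapping to $H(1)$. A nontrivial class $2^a3^b5^c$ is ramified at 2, 3 or 5. Finally, every class of $H^1(G_S,H(1))$ lifts to $V_0(1)$, since the obstruction is a Brauer class that is trivial away from 5. Hence neither module has a nonzero everywhere unramified class.

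**Dévissage.** The same is true of $\mathbb F_5(i)$, since $\mathbb Q(\zeta)$ has class number one. By the above and (8), it is then true of every $V_0(i)$. Now use the twists of
$$0\to\wedge^2V_0\to\wedge^2V\to V_0\to0,\qquad0\to H\to\wedge^2V_0\to H(2)\to0.$$
It suffices to check that the inertia invariants of each quotient either lift or are global invariants.

Away from 5 they lift, because inertia acts through a group of order prime to 5. At 5, by (8), there are two cases.

- The $I_5$-invariants of $V_0$ are global.
- In the second sequence twisted by 3, the invariants of $H(1)$ lift. Indeed $\wedge^2V(3)$ is a permutation module for $I_5$, so it has nonzero invariants, while $V_0(3)$ and $H(3)$ have none. ∎

## 6. The curves 54a2 and 96a1

Let $L=\mathbb Q(q)$, the degree 12 field of definition of the cusp $\infty$. By (3), both $\rho$ and $q$ lie in $L$, and $\mathrm{Gal}(L/\mathbb Q(s_0))$ inverts them up to sign. By Shapiro's lemma they define classes in $H^1(\mathbb Q,M(1))$, where $M$ is the module of $\mathbb F_5$-valued functions on the cusps that are odd under the antipodal map. These classes are unramified outside $S$, by (1) and (B).

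On $\mathcal A$, the module $M$ is a reduction of the sum of the two 3-dimensional representations. The central element $\iota\sigma_{-1}$ acts on $M$ by $-1$. So the composition factors of $M(1)$ are of the form $H(i)$ with $i$ even. By Proposition 7(a) and (8), classes in $H^1(G_S,M(1))$ are determined by their restriction at 5.

There are two places of $L$ above 5. At the first, Lemma 5 gives $\rho\equiv q^n$ modulo fifth powers for some $n$, because $\bar a$ and $\bar\kappa\ne0$ both have trace zero. For 96a1 we can take $n=0$.

At the second place, $r$ is replaced by $\eta(r)=\phi\bigl(1+\sqrt5/(r-\phi)\bigr)$. The conjugate of $\rho$ is $\equiv1\bmod5\sqrt5$, and the conjugate of $q$ is $\eta(r_0)^5$. Both are fifth powers in $N$, which has degree prime to 5 over this completion of $L$. Therefore
$$\rho\in q^nL^{\times5},\qquad q(P):=r(P)^5\in q^{1+5n}L^{\times25}.\tag{9}$$

Let $p$ be the multiplicative prime of $E_0$. There is an embedding $L\subset\mathbb Q_p$ with $v_p(q)=v_p(j_0)$. By (1), (9) and (B),
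$$\pm(1+5n)\,v_p(j_0)\equiv v_p(1728)\pmod{25}.$$
For 96a1 this says $\pm2\equiv3\pmod{25}$, which is false. For 54a2 it says $\pm9(1+5n)\equiv6\pmod{25}$, so we can take $n=3$.

To exclude 54a2, work at 101, where $j_0\equiv15$. Equation (1) has the simple root $s\equiv-36$. This gives an embedding $L\subset\mathbb Q_{101}$ with $q\equiv-5$. The nonzero fifth powers modulo 101 are
$$\pm\{1,6,10,14,17,32,36,39,41,44\}.$$
So $s(P_0)$ is a fifth power in $\mathbb Q_{101}$, and $q$ is not. By (A), $s(P)=q(P)-11-1/q(P)$ is a fifth power.

If $q(P)$ is not a unit, then $s(P)\equiv q^{\pm1}$ modulo fifth powers, a contradiction. If it is a unit, then (9) gives $q(P)\in q^{16}\mu_4=\{\pm7,\pm31\}$ modulo 101. Then $s(P)\equiv\pm33$, $11$ or $46$, and none of these is a fifth power.

Both cases are excluded. **From now on $E_0$ has conductor 864.**

## 7. A curve of genus 4

Let $\gamma\in\mathcal A$ be a rotation of order 3 about the face $\Delta_1$ below. Its orbits on the cusps are
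$$\Delta_1=\{\infty,\zeta^{\pm2}\phi\},\quad\Delta_2=\{\phi',\zeta^{\pm1}\phi\},\quad\Delta_3=\{\phi,\zeta^{\pm1}\phi'\},\quad\Delta_4=\{0,\zeta^{\pm2}\phi'\}.$$
It fixes the labels $\pm1$. Let $K$ be the degree 10 field of definition of $\{t_1,t_{-1}\}$, and let $\varepsilon$ be the sign of the action of $G_K$ on this pair. Then $\mathrm{Ind}_K^{\mathbb Q}\varepsilon=\wedge^2V$. The field $K$ has a single place above 5, with completion $F_v(\sqrt5)$.

The function
$$x=-\frac{r(\phi^2r^2-\phi^2r+1)}{r^2+\phi^2r+\phi^2}$$
takes the values $\infty,\phi,\phi',0$ on $\Delta_1,\dots,\Delta_4$. It is a coordinate on $X/\langle\gamma\rangle$, and $x\circ\iota=-1/x$. Put
$$g=x-1-1/x,\qquad x'=\phi'\,\frac{x-\phi}{x-\phi'}.$$
Then $x'-1-1/x'=5/g$, and
$$g=-\phi^2\,\frac{h(r)h(\zeta r)h(\zeta^{-1}r)}{h(\zeta^2r)h(\zeta^{-2}r)}\equiv h\exp\bigl(\sqrt5\,(2-1/h)\bigr)\pmod{5\sqrt5}.\tag{10}$$
The congruence holds wherever $r$ and $h$ are 5-adic units. There also $x\equiv r\pmod{\sqrt5}$.

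The group $\mathrm{Gal}(\Omega/K)$ is generated by $\gamma$, $\iota$ and $\eta\sigma_2$. The last element has $\varepsilon=1$ and $\omega=2$, and it acts as $\Delta_1\to\Delta_3\to\Delta_4\to\Delta_2\to\Delta_1$. So, modulo constants and fifth powers, $G_K$ acts on
$$f_0=x/x'^2\ \text{ by }\varepsilon\omega,\qquad f_2=xx'^2\ \text{ by }\varepsilon\omega^3.$$

Put $g_0=g(P_0)$. An element of $G_K$ fixes or inverts $g/g_0$ according to the sign $\omega^2$. Letting $y$ transform in the same way defines a curve over $K$:
$$C:\ g=g_0y^5,\qquad\text{that is,}\qquad Y^2=g^2+2g+5\ \text{ with }Y=x+1/x.$$
It has genus 4. The point $P_0$ lifts to $C(K)$ with $y=1$, and its hyperelliptic conjugate $\iota P_0$ is also $K$-rational.

Comparing divisors shows that $(g/g_0)^6$ is the product over the six axes of $(s/s(P_0))^{\pm1}$, with sign $+$ for the axes meeting $\Delta_1$. By (A), the point $P$ also lifts to $C(K)$.

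Let $J$ be the Jacobian of $C$, with $\mathbb Z[\zeta]$ acting through $y\mapsto\zeta y$. Choose $\lambda\in\mathbb Z_5[\zeta]$ with $\lambda^4=-5$. The group $G_K$ acts on $\lambda$, viewed as an endomorphism, by the Teichmüller lift of $\omega^{-1}$.

The group $J[\lambda]$ has basis $\frac15\mathrm{div}\,x,\ \frac15\mathrm{div}\,x'$. So for each field $L\supseteq\Omega$, evaluation on divisors gives an injection [Sc]
$$\delta=(x,x'):J(L)/(1-\zeta)J(L)\hookrightarrow(L^\times/L^{\times5})^2.$$

Since $j_0\in\mathbb Z$, equations (1) and (10) show that $g_0$ is a unit away from 5. Hence $C_\Omega$ has good reduction away from 5, and $\delta(J(\Omega))$ is unramified away from 5.

Write $\langle\ ,\ \rangle\in\mathbb F_5$ for the quintic Hilbert symbol of $N$. A *test element of type $i\in\{0,2\}$* is a class $b\in\Omega^\times/\Omega^{\times5}$ on which $G_K$ acts by $\varepsilon\omega^i$, and whose valuations away from 5 are divisible by 5.

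**Lemma 8.** *Let $Q\in\mathcal M:=J(K(\zeta))\otimes\mathbb Z_5$ lie in the $\omega^n$-eigenspace.*

(a) *If $\delta(Q)$ is unramified at $v$, then $Q\in\lambda\mathcal M$.*

(b) *If $n$ is even and $b$ is a test element of type $i$, then $\langle f_{i+n}(Q),b\rangle=0$, where the index is read modulo 4.*

*Proof.* The places of $\Omega$ above 5 form a single $G_K$-orbit, of size prime to 5.

(a) The classes $f_0(Q)$ and $f_2(Q)$ are eigenvectors, so they are everywhere unramified. By Shapiro's lemma and Proposition 7(b) they are trivial. Since $[\Omega:K(\zeta)]=6$, we get $Q\in\lambda\mathcal M$.

(b) The characters of the two arguments have product $\omega$, so the symbols at all places above 5 are equal. The other symbols vanish. Now apply Hilbert reciprocity. ∎

We use the following $S$-units $\beta\in F$.

| $E_0$ | $\beta$ | absolute norm |
|---|---|---|
| 864a1 | $t(t+1)$ | $2^53^55$ |
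| 864b1 | $t(t+4)(t-3)^3$ | $2^{35}3^{20}5$ |
| 864c1 | $(t^2+4t+16)(t-3)^2/t^2$ | $2^{10}$ |

Let $\beta_a$ be the conjugate obtained by replacing $t$ with $t_a$. Above each of 2 and 3 there are two primes of $F$, and the two valuations of $\beta$ sum to 0 modulo 5. They are therefore proportional, modulo 5, to the ramification indices. Hence
$$b_0=\beta_1/\beta_{-1}$$
is a test element of type 0.

## 8. Three local lemmas

Choose $\pi\in\mathbb Q_5(\zeta)$ with $\pi^4=-5$ and $\zeta\equiv1+\pi\pmod{\pi^2}$. Then $\sqrt5\equiv2\pi^2\pmod{\pi^6}$.

The element $\Pi=\pi/z$ is a uniformizer of $N$, in which $z,\pi,5$ have valuations $4,5,20$. Units that are $\equiv1\bmod\Pi^{26}$ are fifth powers. By (5), we may lift $z$ and $\pi$ along $W[[T]]\to\mathcal O_N$, $T\mapsto\Pi$, to series
$$z=\frac{-\kappa T^4}{1-T^4}\bigl(1+O(T^{20})\bigr),\qquad\pi=Tz.$$

Let $\Phi$ act as Frobenius on $W$ and by $T\mapsto T^5$. Put $\ell(\alpha)=\frac15\log(\alpha^5/\alpha^\Phi)$. This gives an isomorphism $1+TW[[T]]\to TW[[T]]$. With a suitable sign convention, the Brückner–Vostokov formula [FV, Ch. VII] states that, for any lifts,
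$$\langle\alpha,b\rangle=\mathrm{Tr}\,\mathrm{Res}\,\frac{\ell(\alpha)\,d\log b-\ell(b)\,\frac15d\log\alpha^\Phi}{\zeta(T)^5-1}.\tag{11}$$

We write $[z^n]$ for the coefficient of $z^n$.

**Lemma 9.** *Write $\beta=cz^\nu\exp U(z)\,(1+O(5))$ with $c\in W^\times$. Let $\alpha\in W[[T]]^\times$ satisfy*
$$\ell(\alpha)\equiv\ell_0(z)+\pi^2\ell_1(z)\pmod{5,\,T^{26}},\qquad\ell_0'(0)=0.$$
*Then $\langle\alpha,b_0\rangle=\pm3\,\mathrm{Tr}\,\Lambda$, where*
$$\Lambda=[z^4](\kappa-z)\ell_0'U'+\nu\bigl([z^6](\kappa-z)\ell_0-2\kappa[z^2]\ell_0-[z^3]\ell_1\bigr).$$

*Proof.* Up to inversion, $b_0=\tau\beta/\tau^{-1}\beta$, where $\tau:w\mapsto\zeta w$. Constants pair trivially with $b_0$ by the projection formula, so we may assume $\alpha(0)=1$. Then $\alpha$ is a fifth power times $1+O(T^8)$, and the second term of (11) vanishes.

The symbol is therefore $\mathrm{Tr}\,\mathrm{Res}\,\ell(\alpha)\pi^{-5}d\log b_0$, which depends only on $b_0$ modulo $\Pi^{18}$.

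Subtracting (5) from its conjugates gives $\tau^{\pm1}z=z\pm\pi(1-z^4)+O(\Pi^{22})$. Hence
$$\frac{\tau\beta}{\tau^{-1}\beta}\equiv\Bigl(\frac{1+\Pi}{1-\Pi}\Bigr)^\nu\exp\bigl(2\pi(U'-\nu z^3)+2\pi^3U'''\bigr)\pmod{\Pi^{18}}.$$

In characteristic 5 we have $d(\pi^5)=0$. Up to factors $1+O(T^{20})$ we also have
$$d\log\frac{1+T}{1-T}=-2(T+T^3)\frac{dz}z,\qquad\pi^{-4}=-\frac{\kappa-z}{z^5}.$$
To this precision $z$ is a series in $T^4$, so only terms of the right degree modulo 4 contribute. The contributing term involving $U'''$ has no pole. After integration by parts, the residue is
$$8\,\mathrm{Res}_{z=0}\Bigl(\frac{(\kappa-z)(U'-\nu z^3)\ell_0'}{z^5}+\frac{\nu(\kappa-z)\ell_0}{z^7}-\frac{\nu\ell_1}{z^4}\Bigr)dz=3\Lambda.\qquad∎$$

Let $N_0=K_v(\zeta)$, with ring of integers $\mathcal O_0$ and maximal ideal $\mathfrak m_0$. For 864a1, $N=N_0$. For 864b1 and 864c1, $N/N_0$ is unramified with group $\langle\iota\rangle$.

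Put $Y_0=Y(P_0)$, a unit with residue $\bar Y$. The functions $y$ and $Y/Y_0$ are defined over $N_0$. Let $\log=(\log_i)_{1\le i\le4}$ be the abelian logarithm for the differentials $y^{i-1}dy/Y$.

Call an $N_0$-rational divisor $D=\sum n_RR$ of degree 0 *good* if each point $R$ is defined over an unramified extension of $N_0$ and has unit coordinates $y_R,Y_R$.

**Lemma 10.**

(a) *If $D$ is good, then $i\log_iD\equiv\sum n_R\,y_R^i/Y_R\pmod5$.*

(b) *Every vector in $Y_0^{-1}\mathfrak m_0^{\oplus4}$ is the logarithm of a good divisor with zero reduction.*

(c) *For 864b1 and 864c1, every vector in $Y_0^{-1}\mathcal O_0^{\oplus4}$ is the logarithm of a good divisor.*

*Proof.* (a) Put $\theta=g\,d/dg$. The series $y^i\sum_{m\geq0}(-5)^mi^{-m-1}\theta^m(1/Y)$ is an overconvergent primitive of $y^{i-1}dy/Y$ on the affinoid $|y|=|Y|=1$. This affinoid has smooth irreducible reduction, so its points retract to a single point of the minimal skeleton. Between such points the Berkovich–Coleman and abelian integrals agree [KRZ, §3].

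(b) The reduction of the affinoid is an open subset of a conic over $\mathbb F_5$. Choose a closed point of degree 4 with four distinct $y$-coordinates, and move the four conjugate lifts within their residue discs. The resulting change in $\log$ is given by integral power series whose Jacobian is a unit times a Vandermonde determinant. Hensel's lemma applies, and uniqueness of the solution gives rationality.

(c) By (b), it suffices to span the residues of the vectors $(iY_0\log_iD)_i$. Here $\bar g_0=1$, and the reduction is parametrized by $3e^2=y(y+2)$, with $Y=\bar Ye^5$. Take lifts of $R-\iota R$ for the closed points
$$(y,e)=(1,1),\quad(2,1),\quad(\sqrt2,\,1+2\sqrt2),\quad(-1+\sqrt2,\,\sqrt2).$$
By (a), they give nonzero multiples of $(1,1,1,1)$, $(2,4,3,1)$, $(4,2,3,4)$ and $(1,3,0,3)$. These vectors have determinant 1 modulo 5. ∎

For a good divisor, lift $g_0$ and the $y_R$ to power series, compatibly with Galois conjugation over $N$. Then $g_R=g_0y_R^5$, and Hensel's lemma lifts $Y_R$ and $x_R$. Working modulo 5, put
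$$S_i=\sum n_R(y_R^i/Y_R)^5,\qquad A=\sum n_R\,g_R/Y_R,\qquad B=\sum n_R/Y_R.$$
By Lemma 10(a), $S_i\equiv(i\log_iD)^5$ modulo $T^{100}$.

**Lemma 11.** *Modulo 5,*
$$A-A^5=4g_0^4S_4+4g_0^3S_3,\qquad B=g_0^4S_4+4g_0^3S_3+4g_0^2S_2,$$
$$\ell(x(D))=A^5\ell(g_0)+g_0^4S_4+3g_0^3S_3+2B^5.$$
*Modulo $\Pi^{30}$,*
$$\log x'(D)\equiv-\sqrt5\,\bigl(A^5+g_0^4S_4+2g_0^3S_3+3g_0^2S_2\bigr).$$

*Proof.* Modulo 5 we have $Y^4=g^4+4g^3+4g^2$. Dividing by $Y^5$ and summing gives the first line.

Next,
$$x^5-x^{-5}\equiv g^5+5g^4+15g^3+11\pmod{25},\qquad x^\Phi-1/x^\Phi=g^\Phi+1.$$
Subtracting gives $Y^5\ell(x)\equiv g^5\ell(g)+g^4+3g^3+2\pmod5$. Since $\ell(g_R)\equiv\ell(g_0)$, the second line follows.

Finally, $\log(x'/\phi')\equiv-\sqrt5/(x-3)\pmod{5\sqrt5}$. Modulo 5,
$$1+\frac1{x-3}=\frac Yg=\frac{g^5+g^4+2g^3+3g^2}{Y^5}.$$
Summing over $D$ gives the last formula. ∎

**Suppose from now on that $P\ne P_0$.** By Lemma 5, $\rho=1+5^{m+1}c$ with $m\ge1$ and $c\in W^\times$. Moreover $\bar c\in\mathbb F_5^\times\bar Y$.

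Since $\zeta\notin K_v$, the coordinate $y(P)$ is the fifth root of $g(P)/g_0$ that is $\equiv1\bmod5$. Hence $\log_i(P-P_0)=(y(P)-1)Y_0^{-1}(1+O(5))$. By (10), this gives
$$\log(P-P_0)=5^m\xi,\qquad\xi_i\equiv c/h_0\pmod{\sqrt5}\quad(1\le i\le4).\tag{12}$$

So $P-P_0$ has infinite order. Write
$$P-P_0=\lambda^nQ,\qquad Q\in\mathcal M,$$
with $n$ maximal and $Q$ in the $\omega^n$-eigenspace. By Lemma 8(a), **$\delta(Q)$ is ramified at $v$.**

## 9. The curves 864b1 and 864c1

Here $\iota$ acts by $-1$ on $J[\lambda]$, so $J(N_0)$ has no 5-torsion. By Lemma 10(c) and (12), $P-P_0$ is locally $5^m$ times a good divisor.

If $n<4m$, then $Q$ is locally divisible by $\lambda$, which is impossible. So $n\ge4m$, and this good divisor comes from $J(K)\otimes\mathbb Z_5$.

Take a multiple $D'$ of it with $S_i(D')\equiv i\bar Yh_0^{-5}$, and put $D=D'-(P_0-\iota P_0)$. By Lemma 8(b),
$$\langle f_0(D),b_0\rangle=0.\tag{13}$$

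We now compute this symbol, working modulo $(5,T^{26})$. Lift $g_0$ using (6) and (10), so that $\ell(g_0)=3Z+O(T^8)$.

Since $Y_0=\bar Y(1+2Z+\cdots)$, $\bar Y^2=3$ and $\bar Y^5=-\bar Y$, we have
$$S_i(D)=i\bar Yh_0^{-5}-2Y_0^{-5}=\bar Y\bigl(i-1+(2-3i)Z^5\bigr).$$
That is,
$$S_2=\bar Y(1+Z^5),\qquad S_3=\bar Y(2+3Z^5),\qquad S_4=3\bar Y.$$

The constant term of $A$ lies in $\mathbb F_5\bar Y$, because $D$ is $N_0$-rational. Lemma 11 therefore gives
$$A=\bar YZ+O(T^8),\qquad B=2\bar YZ+O(T^8),$$
and then
$$\ell(f_0(D))=\bar Y\bigl(3g_0^4+g_0^3+3Z^6+\sqrt5\,g_0^2(g_0-1)^2\bigr).$$

Substitute (10) and expand to second order in $\sqrt5$. The lift of $\sqrt5$ has square $Z^5/(2d+Z)$. We obtain $\ell(f_0(D))=\bar Y(L_0+\sqrt5L_1)$, where
$$\begin{aligned}
L_0&=3h_0^4+h_0^3+3Z^6+\frac{Z^5(1+3Z)}{2d+Z}=4+4Z^2+4Z^3+4Z^4+Z^6+\frac{Z^5(1+3Z)}{2d+Z},\\
L_1&=2h_0^2(h_0-1)=Z+2Z^2+4Z^3+O(Z^4).
\end{aligned}$$

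Rewrite Lemma 9 using $z=\bar YZ$, $\bar\kappa=-2d\bar Y$ and $\sqrt5=2\pi^2$. With derivatives now taken in $Z$,
$$\Lambda=[Z^4](2d+Z)L_0'U'+\nu\bigl([Z^6](2d+Z)L_0+4d[Z^2]L_0+[Z^3]L_1\bigr).$$
The coefficient of $\nu$ is $(2d+3)+d+4=3d+2$. Also
$$(2d+Z)L_0'\equiv dZ+(4d+3)Z^2+(2d+2)Z^3+Z^4\pmod{Z^5}.$$

**The curve 864c1.** Here $d=3$ and $\nu=0$. From §5, $U=4Z+4Z^2+4Z^4$. So
$$\Lambda=[Z^4](3Z+3Z^3+Z^4)(4+3Z+Z^3)=1.$$

**The curve 864b1.** Here $d=1$ and $\nu=1$, so $3d+2=0$. By (7),
$$t+4\equiv3Z(1+Z+3Z^2+4Z^3)\pmod{Z^6}.$$
The unit factor has logarithmic derivative $1+4Z^2+2Z^3$ modulo $Z^4$. The unit $t(t-3)^3$ has logarithm $Z+Z^3+Z^4$. Hence $U'=2+2Z^2+Z^3$, and
$$\Lambda=[Z^4](Z+2Z^2+4Z^3+Z^4)(2+2Z^2+Z^3)=2.$$

In both cases $\mathrm{Tr}\,\Lambda=2\Lambda\ne0$, contradicting (13).

## 10. The curve 864a1

Here $N=N_0$ has residue field $\mathbb F_5$, and $r_0=w$. The group $J[\lambda]$ is rational over $N$, so we must allow for local torsion.

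### Reduction to torsion classes

Evaluating $\delta$ on $\frac15\mathrm{div}\,x$ and $\frac15\mathrm{div}\,x'$ gives $(g_0^{-2},\phi^2)$ and $(\phi^2,(g_0/5)^2)$. So the classes of the points $\Theta\in J[\lambda]$ are
$$\delta(\Theta)=\bigl(g_0^{-a}\phi^b,\ \phi^a(g_0/5)^b\bigr),\qquad a,b\in\mathbb F_5.$$
We have $-g_0=1-2z+O(\Pi^{10})$. By (5), $g_0/5$ is $1+z^2+O(\Pi^{10})$ times a fifth power. Hence $\delta(\Theta)$ is ramified whenever $\Theta\neq0$. In particular $J(N)[5^\infty]=J[\lambda]$.

By Lemma 10(b), there is a good divisor $D$ with zero reduction such that $\log(\lambda^{4m-1}D)=\log(P-P_0)$. Since $\zeta$ acts on $\log_i$ by $\zeta^i$, equation (12) gives $S_i(D)\equiv c'i^2\pi^5$ with $c'\in\mathbb F_5^\times$.

By Lemma 11, $x'(D)$ is a fifth power, and
$$\ell(x(D))\equiv c'\pi^5(g_0^4+2g_0^3)\equiv-c'\pi^5\pmod{5,\,T^{26}}.$$
The residue field is $\mathbb F_5$, so $\delta(D)$ is unramified and nontrivial.

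If $n\ge4m$, then $D\in\lambda J(N)+J[\lambda]$. So $\delta(D)=\delta(\Theta)$ for some $\Theta$, which is impossible. Hence locally
$$Q=\lambda^{4m-1-n}D+\Theta,$$
and $\Theta\ne0$ because $\delta(Q)$ is ramified.

The element $\sigma_{-1}\in\mathrm{Gal}(N/K_v)$ fixes $\delta(\Theta)$ and acts on $\delta(Q)$ by $(-1)^n$. So $n$ is even, and $\delta(Q)=\delta(\Theta)$. Up to powers of 5 and fifth powers in $N$, we therefore have
$$f_0(Q)=(g_0\phi^2)^{m_0},\qquad f_2(Q)=(g_0\phi^{-2})^{m_2},\tag{14}$$
where $(m_0,m_2)=(-a-2b,\,-a+2b)\ne(0,0)$.

By Lemma 8(b), it suffices to find test elements $b_0,b_2$ of types 0 and 2 such that
$$\langle5,b_i\rangle=0,\qquad\langle g_0\phi^{2},b_i\rangle\ne0,\qquad\langle g_0\phi^{-2},b_i\rangle\ne0.\tag{15}$$
These force $m_0=m_2=0$, whether $n\equiv0$ or $n\equiv2\pmod4$.

### The element $b_0$

By the projection formula, 5 and $\phi$ pair trivially with $b_0$. So does $w$, because $\langle w,b_0\rangle=\langle\zeta^{\pm2},\beta\rangle$ and $\beta$ has norm $\pm5\cdot6^5$.

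Apply Lemma 9 to $\alpha=-g_0w^2$. We have
$$-h_0w^2=1-2(w-1)^2-(w-1)^3\equiv1+3z^2+2z^3+4z^4+2z^5+3z^6\pmod{z^7}.$$
Therefore $\ell_0=3z^2+2z^3+2z^4+z^5+3z^6$. Also $[z^3]\ell_1=0$, since $-1/h_0\equiv1+2z+4z^2\pmod{z^4}$.

By (7), $t+1\equiv2z(1+z^2+4z^4)\pmod{z^6}$. So $\nu=1$ and $U'=3+3z+z^2+2z^3$. With $\bar\kappa=2$ we get
$$\Lambda=[z^4](2z+z^2+2z^4)U'+(6-1-12)=1+3\ne0.$$
Thus $b_0$ satisfies (15).

### Construction of $b_2$

At $(u,v)=(-1,1)$ the Edwards forms take the values $h_{24}=2025$ and $g_{24}=-675^2$. This gives a point $P_1\in X(\mathbb Q)$ with $j(P_1)=4800$. Put $r_1=r(P_1)$ and
$$b_2=\frac{2r_0r_1+\phi^2(r_0+r_1)-2+(\zeta-\zeta^{-1})(r_1-r_0)}{2r_0r_1+\phi^2(r_0+r_1)-2-(\zeta-\zeta^{-1})(r_1-r_0)}.$$

Up to sign and inversion, this equals
$$b_\gamma=\det(\mathbf r_1,\gamma\mathbf r_0)/\det(\mathbf r_1,\gamma^{-1}\mathbf r_0),$$
where $\mathbf r_i=(r_i,1)$ and $\gamma$ is lifted to $\mathrm{SL}_2$. By (3), Galois permutes the elements $\pm b_\gamma$ as it permutes the twenty rotations of order 3. So $G_K$ acts on $b_2$ by $\varepsilon\omega^2$. It remains to check the valuations.

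At a place above 2 or 3, the valuations of the $b_\gamma$ form a vector of $\wedge^2V(2)$ fixed by the decomposition group. The composition factors $H$, $H(2)$ and $\mathbb F_5(2)$ have no invariants, so this vector is zero.

At a place above $p\notin S$, the element $b_\gamma$ is a unit unless $r_1\equiv\gamma^{\pm1}r_0$. In that case $p$ divides $4800+216$, so $p=11$ or $19$. Since $j_0\not\equiv0,1728$, the rotation carrying $r_0$ to $r_1$ is unique, so it commutes with Frobenius.

But (4) has square discriminant and no root modulo 11 or 19. So Frobenius is a 5-cycle, and it commutes with no 3-cycle. Hence $b_2$ is a test element of type 2.

### The symbols of $b_2$

By (3), $r_1=\rho_1w$ with $\rho_1\in\mathbb Q_5$. Writing $s(P_1)=25/e$ turns (1) into $(5e^2+10e+1)^3=192e$. The only root in $\mathbb Q_5$ is $e\equiv3\pmod{25}$.

This gives $\rho_1^5q\equiv98$ or $88\pmod{125}$. Only the first is $q$ times a fifth power. So $\rho_1^5\equiv43\pmod{125}$, and $\rho_1\equiv1/2\pmod{25}$.

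The numerator of $b_2$ is therefore $2\rho_1(w-r_*)(w-r_{**})$, with $r_*,r_{**}\in\mathbb Q_5(\zeta)$ and $r_*\equiv1\pmod\pi$. Modulo 25, these are the roots of
$$2r-4/r+3\phi^2=\zeta-\zeta^{-1}.$$

Use the expansion $\zeta^a\equiv\sum_{i\le4}([a]\pi)^i/i!\pmod{\pi^6}$, where $[a]$ is the Teichmüller lift. Modulo $\pi^6$ we find
$$r_*\equiv1+7\pi+3\pi^2+3\pi^3+2\pi^4+3\pi^5\equiv\zeta^2\exp(\pi^2+3\pi^3+2\pi^4+\pi^5),$$
$$h(r_*)\equiv-\zeta\exp(2\pi^3+\pi^4).$$
By (10), and modulo fifth powers in $\mathbb Q_5(\zeta)$, it follows that
$$q-r_*^5=5\exp(2\pi^2+\pi^3),\qquad g(r_*)\phi^{-2}=\zeta\exp(2\pi^2+2\pi^4+4\pi^5),\qquad\phi=\exp(2\pi^2).$$
On the other hand, the three elements
$$q-r_{**}^5\equiv43,\qquad q-\phi^5\equiv\phi'^5,\qquad q-\phi'^5\equiv\phi^5\pmod{\pi^6}$$
are fifth powers.

Let $(\ ,\ )$ be the Hilbert symbol of $\mathbb Q_5(\zeta)$. For distinct $a,b$ in this field, the Steinberg relation and the projection formula give
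$$\langle w-a,w-b\rangle=(q-a^5,\,a-b)+(b-a,\,q-b^5).$$

Let $G\in\mathbb Q_5(\sqrt5)(r)$ have all its zeros and poles at cusps. Apply this identity to $G(w)$ and $(w-r_*)(w-r_{**})$. The root $r_{**}$ and the nonzero finite cusps contribute nothing, by the three fifth powers above. The cusp 0 contributes a multiple of $(q,-1/\rho_1)$, which vanishes because both entries lie in $\mathbb Q_5$.

The denominator of $b_2$ is the $\sigma_{-1}$-conjugate of the numerator, and it doubles the result. Thus
$$\langle G(w),b_2\rangle=2\,\bigl(G(r_*),\,q-r_*^5\bigr).$$

By (11) for $\mathbb Q_5(\zeta)$, both 5 and $\zeta$ pair trivially with $q-r_*^5$, and
$$\Bigl(\exp\sum_{i=2}^5a_i\pi^i,\ 5\exp(2\pi^2+\pi^3)\Bigr)=3a_2+4a_3+4a_5.$$
So $\frac12\langle\,\cdot\,,b_2\rangle$ takes the values $0,1,2,1$ on $5,\ \phi,\ g_0\phi^{-2},\ g_0\phi^2$ respectively.

Thus $b_2$ satisfies (15), which contradicts (14). Hence $P=P_0$. This proves Theorem 4, and with it Theorem 1. ∎
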